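\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\irat}{I.rat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[The maximal integral ratio of an even log-concave function]{John $s$-functions and the maximal integral ratio of an even log-concave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension $n$ and every $s>0$ we find the largest integral ratio of an even log-concave function on $\R^n$ with respect to its John $s$-function, and all the maximizers. For $s\le1$ the result strengthens the inequality of Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa for even functions, and the maximizer is still $e^{-\Vert x\Vert_\infty}$. As $s$ grows the maximizer changes exactly $n$ times, losing its exponential decay in one coordinate at a time, until it becomes the characteristic function of the cube.
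\end{abstract}
\maketitle

\section{Introduction and notation}

Every convex body $K\subseteq\R^n$ contains a unique ellipsoid $\mathcal E(K)$ of maximal volume, which is described by a decomposition of the identity over its contact points \cite{J}. Ball \cite{B1}, \cite{B2} combined this decomposition with the Brascamp--Lieb inequality and showed that $|K|/|\mathcal E(K)|$ is maximal for the simplex and, among symmetric bodies, for the cube. Barthe \cite{Ba} proved that their affine images are the only maximizers.

Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AGJV} carried these results over to log-concave functions. They showed that, among the multiples of characteristic functions of ellipsoids that lie below $f$, exactly one has maximal integral. Calling it $\mathcal E(f)$, they found the maximum of $\int f/\int\mathcal E(f)$. For even functions their result \cite[Theorem 1.2]{AGJV} reads
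\begin{equation}\label{AGJV}
\int_{\R^n}f\le\frac{2^n}{|B_2^n|}\,\frac{e^nn!}{n^n}\int_{\R^n}\mathcal E(f),
\end{equation}
with equality only for multiples of linear images of $e^{-\Vert x\Vert_\infty}$.

Ivanov and Nasz\'odi \cite{IN} placed this construction at the end of a one-parameter family. For $s>0$ let
$$
w_s(x)=(1-|x|^2)_+^{s/2}.
$$
Among the functions $\alpha w_s(T^{-1}(x-x_0))$ below $f$, with $\alpha>0$, $T\in GL(n)$ and $x_0\in\R^n$, exactly one has maximal integral \cite[Theorem 4.1]{IN}. It is called the John $s$-function of $f$, we denote it by $J_s(f)$, and it converges to $\mathcal E(f)$ as $s\to0$. It has been used to prove quantitative Helly theorems \cite{IN}, \cite{F} and a functional John inclusion \cite{I}.

\begin{df}[\cite{IN}]
The $s$-integral ratio of $f$ is
$$
\irat_s(f)=\left(\frac{\int_{\R^n}f}{\int_{\R^n}J_s(f)}\right)^{1/n}.
$$
\end{df}

By comparing $J_s(f)$ with $\mathcal E(f)$, it was shown in \cite[Corollary 6.1]{IN} that $\irat_s(f)\le\Theta_s\sqrt n$, where $\Theta_s$ depends only on $s$. In this paper we will consider even functions, and we will find the exact maximum for all $n$ and $s$. For $k=0,1,\dots,n$ let
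$$
g_k(x)=e^{-\max_{j\le k}|x_j|}\prod_{j>k}\chi_{[-1,1]}(x_j),
$$
so that $g_0=\chi_{[-1,1]^n}$ and $g_n=e^{-\Vert\cdot\Vert_\infty}$. For real $k>0$ let
$$
F_s(k)=\frac{e^k\,\Gamma(k+1)\,s^{s/2}}{k^{k/2}\,(k+s)^{(k+s)/2}},\qquad F_s(0)=1.
$$

\begin{thm}\label{Main}
Let $s>0$ and let $f$ be an even log-concave function on $\R^n$. Then
$$
\irat_s(f)^n\le\max_{k\in\{0,\dots,n\}}\irat_s(g_k)^n
=\frac{2^n\,\Gamma\left(1+\frac{n+s}2\right)}{\pi^{n/2}\,\Gamma\left(1+\frac s2\right)}\max_{k\in\{0,\dots,n\}}F_s(k).
$$
Equality holds if and only if $f/\Vert f\Vert_\infty=g_k\circ T$, where $T\in GL(n)$ and $k$ attains the maximum.
\end{thm}

Each $g_k$ is the maximizer for a whole interval of values of $s$, and the transition points do not depend on the dimension.

\begin{thm}\label{Thresholds}
For every integer $k\ge0$ the equation $F_s(k)=F_s(k+1)$ has a unique solution $s=s_k$. The sequence
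$$
s_0\approx2.234,\quad s_1\approx1.234,\quad s_2\approx1.136,\quad\dots
$$
decreases strictly to $1$. In $\R^n$, the function $g_n$ is a maximizer exactly when $s\le s_{n-1}$, the function $g_k$ with $0<k<n$ exactly when $s_k\le s\le s_{k-1}$, and $g_0$ exactly when $s\ge s_0$.
\end{thm}

\begin{rmk}
For each $s\le s_{n-1}$, and in particular for $s=1$ in every dimension, Theorem \ref{Main} implies \eqref{AGJV}. Indeed, $F_s(n)=\frac{e^nn!}{n^n}\max_{0\le r\le1}r^n(1-r^2)^{s/2}$. Hence the theorem says that \eqref{AGJV} holds, with the same constant, when $\int\mathcal E(f)$ is replaced by the smaller quantity $\int\mathcal E(J_s(f))$.
\end{rmk}

In Section \ref{Position} we will estimate the level sets of $f$, as in \cite{AGJV}, by Ball's method. This gives a bound in which $k$ ranges over the real interval $[0,n]$. In Section \ref{Small} we will see that it is sharp when $F_s$ increases on $[0,n]$. Otherwise the maximum is usually attained at a non-integer $k$, which corresponds to no function, and the main task is to pass from real to integer values of $k$. We will do it in Section \ref{Intermediate} by means of a remainder term in Ball's inequality, and in Section \ref{Cube}, for the transition between $g_1$ and $g_0$, by putting exponential weights on the level sets. A final example shows that the $g_k$ need not be the maximizers when $w_s$ is replaced by another radial function.

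Let us fix some notation. All log-concave functions $f=e^{-v}$ are upper semicontinuous with $0<\int f<\infty$, and $K_t=\{v\le t\}$. We put $\Xi(x)=x-1-\log x$ and $\psi=\Gamma'/\Gamma$. We will use a few tabulated values of $\Gamma$, $\psi$ and $\psi'$, and the standard inequalities, valid for $k>0$,
\begin{equation}\label{digamma}
\begin{gathered}
\frac1{2k}-\frac1{12k^2}<\psi(k+1)-\log k<\frac1{2k},\\
\psi'(k+1)<\frac1{k+\frac12},\qquad\psi''(k+1)>-\frac1{(k+\frac12)^2}.
\end{gathered}
\end{equation}
We will also use the following two theorems.
\begin{itemize}
\item (Brascamp--Lieb, in Ball's form \cite{B1}.) If the unit vectors $u_i$ and the numbers $c_i>0$ satisfy $\sum c_iu_i\otimes u_i=I_n$, then $\int_{\R^n}\prod f_i(\langle x,u_i\rangle)^{c_i}dx\le\prod(\int_\R f_i)^{c_i}$ for all integrable $f_i\ge0$.
\item (Ball \cite{B1}, Barthe \cite{Ba}.) If $K$ is symmetric and $\mathcal E(K)=TB_2^n$, then $|K|\le2^n|\det T|$, with equality only for parallelepipeds.
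\end{itemize}

\section{John's position of an even log-concave function}\label{Position}

If $f$ is even then so is $J_s(f)$, by uniqueness. After a linear change of variables and multiplication by a constant, which do not change $\irat_s(f)$, we may assume that $J_s(f)=w_s$. We then say that $f$ is in John's position, and we write
$$
\Lambda=\log\Big(2^{-n}\int_{\R^n}f\Big),\qquad G=G_s=\log F_s.
$$
Since $\int w_s=\pi^{n/2}\Gamma(1+\frac s2)/\Gamma(1+\frac{n+s}2)$, we have to prove that $\Lambda\le\max_{k\in\{0,\dots,n\}}G(k)$.

The set $\{w_s\ge e^{-t}\}$, $t\ge0$, is a ball of radius $\rho(t)=(1-e^{-2t/s})^{1/2}$, and $\rho$ is increasing and concave. For $0<k<\infty$ put
$$
t_k=\frac s2\log\Big(1+\frac ks\Big),\quad r_k=\rho(t_k)=\sqrt{\frac k{k+s}},\quad z_k=t_k-k,\quad\ell_k(t)=\frac{r_k}k(t-z_k).
$$
Then $\ell_k$ is the tangent line of $\rho$ at $t_k$. We also put $r_\infty=1$ and $\ell_\infty\equiv1$. Notice that
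\begin{equation}\label{Fintegral}
F_s(k)=\int_{z_k}^\infty e^{-t}\ell_k(t)^kdt.
\end{equation}

\begin{lemma}\label{Contacts}
Let $f=e^{-v}$ be even and in John's position. There are finitely many unit vectors $u_i$, parameters $k_i\in[0,\infty]$ and weights $c_i,\mu_i\ge0$ such that
$$
\sum c_iu_i\otimes u_i=I_n,\qquad\sum\mu_i=1,
$$
and the following holds.
\begin{itemize}
\item If $k_i=0$, then $c_i=0<\mu_i$ and $v\ge0$.
\item If $k_i=k\in(0,\infty)$, then $c_i=k\mu_i>0$ and $v(x)\ge z_k+\frac k{r_k}|\langle x,u_i\rangle|$.
\item If $k_i=\infty$, then $\mu_i=0<c_i$ and $f(x)=0$ whenever $|\langle x,u_i\rangle|>1$.
\end{itemize}
In particular, $|\langle x,u_i\rangle|\le\ell_{k_i}(t)$ if $x\in K_t$ and $k_i>0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.1]{IN} there are points $x_i\in B_2^n$ and weights $\gamma_i>0$ with
$$
\sum\gamma_ix_i\otimes x_i=I_n,\qquad\sum\gamma_i(1-|x_i|^2)=s,
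$$
such that either $|x_i|<1$ and $f(x_i)=w_s(x_i)$, or $|x_i|=1$ and $x_i$ is a boundary point of $\{f>0\}$. Write $x_i=r_{k_i}u_i$, with $r_0=0$, and take $c_i=\gamma_i|x_i|^2$ and $\mu_i=\gamma_i(1-|x_i|^2)/s$. If $|x_i|<1$, the convex function $v$ touches $-\log w_s$ from below at $x_i$, so it lies above the tangent plane of $-\log w_s$ at $x_i$. If $|x_i|=1$, the convex set $\{f>0\}$ contains the open unit ball, so it lies in $\{\langle x,u_i\rangle\le1\}$. Since $f$ is even, the three assertions follow.
\end{proof}

From now on, sums weighted by $\mu_i$ run over the indices with $k_i<\infty$, and sums weighted by $c_i$ over those with $k_i>0$. Taking traces we get $\sum\mu_ik_i\le\sum c_i=n$. Put $\pi_{ij}=c_ic_j\langle u_i,u_j\rangle^2$. As $\sum_j\pi_{ij}=c_i$, for any real numbers $\alpha_i$ the operator $A=\sum c_i\alpha_iu_i\otimes u_i$ satisfies
\begin{equation}\label{variance}
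\sum_ic_i\alpha_i^2-\tr A^2=\frac12\sum_{i,j}\pi_{ij}(\alpha_i-\alpha_j)^2.
\end{equation}

Without its last term, the next lemma is Ball's bound for an intersection of slabs. The proof adds a remainder to the determinant inequality of Ball and Barthe \cite[Proposition 9]{Ba}. A different remainder, in terms of $n\times n$ minors, was found by B\"or\"oczky and Hug \cite{BH}.

\begin{lemma}\label{Slabs}
Let $l_i>0$ and $K=\{x:|\langle x,u_i\rangle|\le l_i\text{ whenever }c_i>0\}$. Then
$$
\log|K|\le\sum_ic_i\log(2l_i)-\frac12\sum_{i,j}\pi_{ij}\left(\frac{l_i-l_j}{\max\{l_i,l_j\}}\right)^2.
$$
\end{lemma}

\begin{proof}
Let $y_i=-2\log l_i$ and $S=\sum c_ie^{y_i}u_i\otimes u_i$. If $\mathcal E(K)=TB_2^n$ with $T$ positive definite, then $|Tu_i|\le l_i$. Thus $\tr(TST)\le n$, so $\det(TST)\le1$ and $|K|\le2^n(\det S)^{-1/2}$.

Let $(e_j)$ be an orthonormal basis with $Se_j=e^{\sigma_j}e_j$, and let $p_{ij}=c_i\langle u_i,e_j\rangle^2$. Then $\sum_ip_{ij}=1$, $\sum_jp_{ij}=c_i$ and $\sum_ip_{ij}e^{y_i}=e^{\sigma_j}$. Hence
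$$
\log\det S-\sum_ic_iy_i=\sum_{i,j}p_{ij}\,\Xi(e^{y_i-\sigma_j})\ge\sum_{i,j}p_{ij}\,\Theta(y_i-\sigma_j),
$$
where
$$
\Theta(y)=|y|-1+e^{-|y|}=\frac1\pi\int_\R\frac{1-\cos\xi y}{\xi^2(1+\xi^2)}\,d\xi.
$$
For real numbers $\alpha_i,\alpha_j'$ and $A$ as in \eqref{variance}, minimizing over the $\alpha_j'$ gives
$$
\sum_{i,j}p_{ij}(\alpha_i-\alpha'_j)^2\ge\sum_ic_i\alpha_i^2-\sum_j\langle Ae_j,e_j\rangle^2\ge\frac12\sum_{i,j}\pi_{ij}(\alpha_i-\alpha_j)^2.
$$
We apply this to $\cos\xi y_i,\cos\xi\sigma_j$ and to $\sin\xi y_i,\sin\xi\sigma_j$, add, and integrate in $\xi$. The result is
$$
\sum_{i,j}p_{ij}\Theta(y_i-\sigma_j)\ge\frac12\sum_{i,j}\pi_{ij}\Theta(y_i-y_j).
$$
Finally, if $q=l_i/l_j\le1$, then $\Theta(y_i-y_j)=q^2-1-2\log q\ge2(1-q)^2$.
\end{proof}

For $k>0$ and $0<\theta<1$ we define
$$
L(k,\theta)=\log\frac{P^k\,\Gamma(P+1-k)}{\Gamma(P+1)},\qquad\text{where }P=\frac k\theta,
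$$
and we put $L(k,\theta)=0$ if $k\theta=0$.

\begin{proposition}\label{Weighted}
Let $f$ be even and in John's position. For any $\theta_i\in[0,1)$, with $\bar\theta=\sum\mu_i\theta_i$,
\begin{equation}\label{tilted}
\Lambda\le\log(1-\bar\theta)+\sum\mu_i\big(G(k_i)+L(k_i,\theta_i)-\log(1-\theta_i)\big).
\end{equation}
In particular,
\begin{equation}\label{basic}
\Lambda\le\sum\mu_iG(k_i),
\end{equation}
and equality in \eqref{basic} forces all the finite $k_i$ to be equal.
\end{proposition}

\begin{proof}
If $k_i=0$, let $\varphi_i=\chi_{[0,\infty)}$. If $k_i=k\in(0,\infty)$, let
$$
\varphi_i(t)=\Big(\frac{r_k}k\int_{z_k}^te^{-\theta_iy/k}dy\Big)^k\chi_{[z_k,\infty)}(t).
$$
We write $e^{-\bar\theta v}=\prod e^{-\mu_i\theta_iv}$ and bound the $i$-th factor by Lemma \ref{Contacts}. The Brascamp--Lieb inequality gives $\int_{K_t}e^{-\bar\theta v}\le2^n\prod\varphi_i(t)^{\mu_i}$. By H\"older's inequality,
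$$
\int_{\R^n}f=(1-\bar\theta)\int_\R e^{-(1-\bar\theta)t}\int_{K_t}e^{-\bar\theta v}dx\,dt
\le2^n(1-\bar\theta)\prod\Big(\int_\R e^{-(1-\theta_i)t}\varphi_i(t)dt\Big)^{\mu_i}.
$$
For $k=k_i>0$ and $\theta=\theta_i>0$, the substitution $y=e^{-(t-z_k)/P}$ turns the last integral into
$$
\Big(\frac{r_k}\theta\Big)^ke^{-z_k}P\int_0^1y^{P-k-1}(1-y)^kdy=\frac{F_s(k)e^{L(k,\theta)}}{1-\theta}.
$$
The right-hand side is also its value if $k=0$ or, by \eqref{Fintegral}, if $\theta=0$. This proves \eqref{tilted}, and \eqref{basic} is the case where all $\theta_i=0$. In that case the functions $\varphi_i$ with different $k_i$ are not proportional, which gives the last assertion.
\end{proof}

The following lemma computes the integral ratio of the $g_k$ and will settle all the equality cases.

\begin{lemma}\label{Extremals}
Let $k\in\{0,\dots,n\}$. Then $\irat_s(g_k)^n=2^nF_s(k)/\int w_s$. Moreover, if $f$ is even and in John's position, all the finite $k_i$ equal $k$, and $\Lambda=G(k)$, then $f/\Vert f\Vert_\infty=g_k\circ T$ for some $T\in GL(n)$.
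\end{lemma}

\begin{proof}
Put $z_0=0$. Let $\tilde g_k$ be the function whose level set $\{\tilde g_k\ge e^{-t}\}$ is $[-\ell_k(t),\ell_k(t)]^k\times[-1,1]^{n-k}$ for $t\ge z_k$, and is empty for $t<z_k$. For $k=0$ the first factor is absent. This function is a multiple of a linear image of $g_k$, it lies above $w_s$, and its integral is $2^nF_s(k)$.

Suppose that $e^{-h}w_s(T^{-1}(\cdot-x_0))\le\tilde g_k$. Then the last $n-k$ rows of $T$ have norm at most $1$. Looking at the level $t_k+h$ we see that the first $k$ rows have norm at most $1+h/k$, while $h\ge0$ if $k=0$. Hadamard's inequality gives $|\det T|\le e^h$. Thus $J_s(\tilde g_k)=w_s$, which proves the first claim.

For the second one, the indices with $k_i=k$ have total weight $\sum c_i=k$. By Lemma \ref{Slabs}, $|K_t|\le|\{\tilde g_k\ge e^{-t}\}|$. Since $\int f=\int\tilde g_k$, there is equality for almost every $t>z_k$, and by monotonicity for all of them. Taking $t$ with $\ell_k(t)=1$ (any $t>0$ if $k=0$), we see that $\{x:|\langle x,u_i\rangle|\le1\text{ whenever }c_i>0\}$ has volume $2^n$. Its John ellipsoid is $B_2^n$, so it is a cube, and these $u_i$ belong, up to sign, to an orthonormal basis. If $k\ge1$, taking $t$ with $\ell_k(t)\ne1$ in Lemma \ref{Slabs} shows that $u_i\perp u_j$ when $k_i=k$ and $k_j=\infty$. So exactly $k$ of the basis vectors carry the parameter $k$. Therefore $f\le\tilde g_k\circ U$ for an orthogonal map $U$. These two functions have the same integral, so they coincide.
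\end{proof}

\section{The maximal integral ratio for small values of $s$}\label{Small}

In this section we study the function $G$ and find when \eqref{basic} is enough. We have
\begin{equation}\label{derivatives}
G'(k)=\psi(k+1)-\tfrac12\log\big(k(k+s)\big),\qquad G''(k)=\frac{s-1}{2(k+1)(k+s)}-D(k),
\end{equation}
where
$$
D(k)=\frac1{2k}+\frac1{2(k+1)}-\psi'(k+1)=\sum_{j\ge1}\frac1{(k+j)^2((k+j)^2-1)}.
$$
For $x>1$ it is easily checked that
$$
\frac{x^2+\frac1{12}}{(x^2-\frac14)^3}\le\frac1{x^2(x^2-1)}\le\frac1{(x^2-\frac14)(x^2-1)}.
$$
The outer expressions telescope when summed over $x=k+j$, and we get
\begin{equation}\label{Dbounds}
\frac1{3(k+\frac12)^3}\le D(k)\le\frac1{3k(k+\frac12)(k+1)}.
\end{equation}

\begin{lemma}\label{Shape}
If $s\le1$, then $G$ is strictly concave and strictly increasing, and we put $k_*=\infty$. If $s>1$, there are $0<k_*<\bar k<\infty$ such that $G'>0$ on $(0,k_*)$, $G'<0$ on $(k_*,\infty)$, $G''<0$ on $(0,\bar k)$ and $G''>0$ on $(\bar k,\infty)$.
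\end{lemma}

\begin{proof}
Since $G'(0^+)=+\infty$ and $G'(+\infty)=0$, it is enough to determine the sign of $G''$. For $s\le1$ it is negative by \eqref{derivatives}. Let $s>1$. Then
$$
G''(k)=\int_0^\infty\frac{e^{-kt}p(t)}{2(e^t-1)}dt,\qquad p(t)=2t+1-e^t-e^{(1-s)t}+e^{-st}.
$$
By Rolle's theorem, the exponential polynomial $p$ has at most four real zeros, counted with multiplicity. Besides, $p(t)\sim(s-1)t^2$ at $0$ and $p(+\infty)=-\infty$. So $p$ has exactly one positive zero $a$, where it passes from positive to negative. Differentiating under the integral sign we see that $e^{ka}G''(k)$ is strictly increasing. By \eqref{derivatives} and \eqref{Dbounds} it is negative near $0$ and positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thresholds}, assuming Theorem \ref{Main}]
We have $\partial_sG_s(k)=-\frac12\log(1+\frac ks)$. So $G_s(k+1)-G_s(k)$ decreases strictly to $-\infty$ as $s$ grows, and it is positive for $s\le1$. Hence it has a unique zero $s_k$, and $s_k>1$. For $s=s_k$ we have $k<k_*<k+1$, so $G(k+2)<G(k+1)$ and $s_{k+1}<s_k$. For a fixed $s>1$ we have $s_k<s$ as soon as $k\ge k_*$, so $s_k\to1$. The last assertion follows because $F_s(k+1)-F_s(k)$ has the sign of $s_k-s$.
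\end{proof}

\begin{proposition}\label{FirstRange}
Theorem \ref{Main} holds if $k_*\ge n$.
\end{proposition}

\begin{proof}
By Lemma \ref{Shape}, $G'(n)\ge0$ and $G(k)<G(n)+G'(n)(k-n)$ for every $k\ne n$. Since $\sum\mu_ik_i\le n$, inequality \eqref{basic} gives $\Lambda\le G(n)$. In case of equality all the finite $k_i$ equal $n$, and Lemma \ref{Extremals} applies.
\end{proof}

\section{The intermediate maximizers}\label{Intermediate}

Throughout this section we assume that $1\le k_*<n$, and we put
$$
m=\lfloor k_*\rfloor,\qquad M=m+2,\qquad C=\frac2{9M^2},\qquad G_*=\max\{G(m),G(m+1)\}.
$$
Thus $G_*$ is the maximum of $G$ on $\{0,\dots,n\}$. From $G'(1)\ge0$ we get $s\le e^{2\psi(2)}-1<\frac43$. First we estimate by how much $G$ can exceed $G_*$.

\begin{lemma}\label{Excess}
The function $G$ is strictly concave on $[0,m+1]$, and $G'\le G'(m+1)<0$ on $[m+1,M]$. Furthermore,
\begin{equation}\label{chord}
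G(m+x)\le G_*+Cx(1-x)\qquad(0\le x\le1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Shape}, the first sentence follows once we know that $G'(M)\le G'(m+1)$. For $m=1$,
$$
G'(3)-G'(2)=\tfrac13-\tfrac12\log\tfrac{3(3+s)}{2(2+s)}\le\tfrac13-\tfrac12\log1.95<0.
$$
Let $m\ge2$. From $G'(m)\ge0$ and \eqref{Dbounds} we obtain
$$
\frac{s-1}{2(m+s)}\le\frac12\log\frac{m+s}{m+1}\le G_1'(m)=\int_m^\infty D\le\frac1{6m(m+1)}.
$$
Using $s<\frac43$, we conclude that
$$
G''(M)\le\frac{3m+4}{6m(m+1)(m+3)(3m+10)}-\frac1{3(m+\frac52)^3}<0,
$$
where the last inequality is equivalent to $24m^4+140m^3+94m^2>495m+500$. So $G$ is concave on $[0,M]$.

To prove \eqref{chord} it is enough to show that the divided difference $G[m,m+x,m+1]$ is at least $-C$. It equals one half of the mean of $G''(\lambda_0m+\lambda_1(m+x)+\lambda_2(m+1))$, with $(\lambda_0,\lambda_1,\lambda_2)$ uniform on the simplex. For $m\ge2$ we are done, because on $[m,m+1]$
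$$
-G''\le\frac1{3m(m+\frac12)(m+1)}\le2C.
$$
Let $m=1$ and $H=G_{1.16}$. Since $G'(2)<0<H'(2)$, we have $s>1.16$ and so $G''\ge H''$. On $[1,2]$, by \eqref{digamma},
$$
2(k+\tfrac12)^2H'''(k)\ge\left(\tfrac54\right)^2+\left(\tfrac{1.5}{2.16}\right)^2-2>0.
$$
Therefore $G[1,1+x,2]\ge H[1,1,2]=H(2)-H(1)-H'(1)>0.0138-0.0378>-\frac2{81}$.
\end{proof}

Let $f=e^{-v}$ be even and in John's position. Let $X$ be a random vector with density proportional to $f$, let $Z$ be an independent standard exponential variable, and let $\tau=v(X)+Z$. Then $\tau$ has the log-concave density $e^{-t}|K_t|/\int f$. We denote its differential entropy by $h$. We also put $\alpha(k)=\min\{1,M/k\}$ for $k\in[0,\infty]$. The next lemma shows that the fluctuations of $Z$ keep the remainder in Lemma \ref{Slabs} away from zero.

\begin{lemma}\label{Pairs}
For $0<k<k'\le\infty$,
$$
\E\left(\frac{\ell_k(\tau)-\ell_{k'}(\tau)}{\max\{\ell_k(\tau),\ell_{k'}(\tau)\}}\right)^2\ge C'\big(\alpha(k)-\alpha(k')\big)^2,\qquad C'=\frac1{3M(M+s)}>C,
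$$
provided that $\ell_k(\tau)$ and $\ell_{k'}(\tau)$ are almost surely positive.
\end{lemma}

\begin{proof}
We have $C'>C$ because $M>2s$. We may assume that $k'>M$. Let $b_k=r_k/k$ be the slope of $\ell_k$, which decreases with $k$. By the concavity of $\rho$, the two lines meet at a point $(\bar t,\bar r)$ with $\bar r\le r_{k'}$. At $\tau=\bar t+u$, the absolute value of the quotient is therefore at least
$$
\frac{(b_k-b_{k'})|u|}{r_{k'}+b_ku_+}\ge\frac{(b_j-b_{k'})|u|}{r_{k'}+b_ju_+},\qquad j=\max\{k,M\}.
$$
Put $a=1/j$ and $a'=1/k'$. Then $b_j/r_{k'}\le a\le\frac13$ and, by concavity in $a'\in[0,a]$,
$$
\frac{b_j-b_{k'}}{r_{k'}}=a\sqrt{\frac{1+sa'}{1+sa}}-a'\ge\frac{a-a'}{\sqrt{1+sa}}\ge\frac{\alpha(k)-\alpha(k')}{\sqrt{M(M+s)}}.
$$
Conditioning on $X$, it remains to show that $\E\,q(Z-x)\ge\frac13$ for every real $x$, where $q(u)=u^2/(1+u_+/3)^2$. Jensen's inequality for the density $u^2e^{-u}/2$, whose mean is $3$, gives $\E\,q(Z)\ge\frac12$. This covers $x\le0$, since $q$ increases on $[0,\infty)$. For $x>0$,
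$$
\E\,q(Z-x)\ge\int_0^x(x-u)^2e^{-u}du+\tfrac12e^{-x}=(1-x)^2+1-\tfrac32e^{-x}.
$$
This convex function is minimal at the point $x>0$ where $2(1-x)=\frac32e^{-x}$, and its value there is $x^2$. Its derivative at $1/\sqrt3$ is less than $-0.845+0.843<0$, so the minimum exceeds $\frac13$.
\end{proof}

\begin{proposition}\label{SecondRange}
Theorem \ref{Main} holds if $1\le k_*<n$.
\end{proposition}

\begin{proof}
Write $\alpha_i=\alpha(k_i)$ and $V=\frac12\sum\pi_{ij}(\alpha_i-\alpha_j)^2$. From the formula for the density of $\tau$ we have $\Lambda=h+\E\big(\log(2^{-n}|K_\tau|)-\tau\big)$. Lemmas \ref{Contacts}, \ref{Slabs} and \ref{Pairs} give
\begin{equation}\label{entropic}
\Lambda\le\sum\mu_iH_i-C'V,\qquad H_i=h+\E\big(k_i\log\ell_{k_i}(\tau)-\tau\big).
\end{equation}
For $k_i=0$ this means $H_i=h-\E\tau$, which is at most $0=G(0)$ because then $\tau\ge0$.

We split $G=\phi+\beta$ and define $\eta$ by
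$$
\phi(k)=k\log r_k-t_k,\qquad\beta(k)=\log\frac{e^k\Gamma(k+1)}{k^k},\qquad\eta(k)=\beta(k)-k\beta'(k)+1.
$$
Then $\phi'(k)=-\frac12\log(1+\frac sk)$ and, by \eqref{digamma},
\begin{equation}\label{betaeta}
\frac1{2k}-\frac1{12k^2}<\beta'(k)<\frac1{2k},\qquad\eta'(k)=1-k\psi'(k+1)>\frac1{2k+1}.
\end{equation}
Let $k=k_i\in(0,\infty)$ and $\omega>0$. Gibbs' inequality $h+\E\log g(\tau)\le\log\int g$, applied to $g(t)=(e^{-t}\ell_k(t)_+^k)^{1/\omega}$, yields
\begin{equation}\label{Gibbs}
\begin{split}
H_i&\le\phi(k)+\omega\beta(k/\omega)+\omega\log\omega+(1-\omega)h\\
&=G(k)+\int_1^\omega\big(\eta(k/y)+\log y-h\big)dy.
\end{split}
\end{equation}
In particular $H_i\le G(k_i)$. We distinguish two cases.

\emph{Case 1: $h\ge\eta(m+1)+\frac1{9M}$.} If $k_i\notin[m,m+1]$, then $H_i\le G(k_i)<G_*$. Let $k=k_i=m+1-x$ with $0\le x\le1$. By \eqref{betaeta}, for $u>0$,
\begin{align*}
\eta\Big(\frac k{1+u}\Big)+\log(1+u)-\eta(m+1)
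&\le\frac12\log(1+u)+\frac12\log\Big(1+\frac{u-2x}{2M-1}\Big)\\
&<\frac{Mu-x}{2M-1}.
\end{align*}
Taking $\omega=1+\delta$ with $\delta=(2M-1)C$ in \eqref{Gibbs} and using \eqref{chord}, we get
$$
H_i<G(k)+\delta\Big(\frac{MC}2-\frac1{9M}\Big)-Cx=G(k)-Cx\le G_*.
$$
So $\Lambda<G_*$ in this case.

\emph{Case 2: $h<\eta(m+1)+\frac1{9M}$.} Let $k=k_i\in(M,\infty)$ and take $\omega=\alpha_i=M/k$ in \eqref{Gibbs}. By \eqref{betaeta}, $\beta(k/\omega)=\beta(M/\omega^2)\le\beta(M)-\log\omega$. Since $k^2\phi'(k)$ decreases, $\phi(k)\le\phi(M)+(1-\omega)M\phi'(M)$. Thus
$$
H_i\le G(M)-(1-\alpha_i)\big(\beta(M)-M\phi'(M)-h\big).
$$
From $G'(M)<0$ and \eqref{betaeta} we have
$$
\beta(M)-M\phi'(M)>\beta(M)+M\beta'(M)>\eta(M)-\frac1{6M}>\eta(m+1)+\frac1{3M}.
$$
Hence $H_i<G(M)-CM(1-\alpha_i)$. Notice also that $\mu_iM=c_i\alpha_i$ for these indices.

Now let $A=\sum c_i\alpha_iu_i\otimes u_i$ and $\hat k_i=\min\{k_i,M\}$. Then
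$$
0\le A\le I_n,\qquad N:=\tr A=\sum\mu_i\hat k_i,\qquad\tr(A-A^2)=\sum c_i\alpha_i(1-\alpha_i)+V,
$$
the last identity by \eqref{variance}. Let $\tilde G$ be equal to $G$ on $[0,m+1]$, and to the tangent line of $G$ at $m+1$ on $[m+1,M]$. By Lemma \ref{Excess}, $\tilde G$ is concave and $\tilde G\ge G$. So \eqref{entropic} gives
\begin{equation}\label{final}
\Lambda\le\sum\mu_iG(\hat k_i)-C\tr(A-A^2)\le\tilde G(N)-C\tr(A-A^2).
\end{equation}
If $N\notin[m,m+1]$, then $\tilde G(N)<G_*$. Suppose that $N=m+x$ with $0\le x\le1$. The concave function $\sum a_j(1-a_j)$ attains its minimum over $\{a\in[0,1]^n:\sum a_j=N\}$ at a vertex, where it equals $x(1-x)$. Applied to the eigenvalues of $A$, this shows that $\tr(A-A^2)\ge x(1-x)$. Then $\Lambda\le G_*$ by \eqref{chord}.

Assume that $\Lambda=G_*$. The first inequality in \eqref{final} is strict unless $V=0$ and no $k_i$ lies in $(M,\infty)$. So $A$ is a projection, and $N\in\{m,m+1\}$ satisfies $G(N)=G_*$. Equality in Jensen's inequality and the strict concavity of $\tilde G$ on $[0,N]$ force all the finite $k_i$ to equal $N$. Lemma \ref{Extremals} finishes the proof.
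\end{proof}

\section{The transition to the cube}\label{Cube}

It remains to treat the case $k_*<1$, which means that
$$
\kappa:=-G'(1)=\tfrac12\log(1+s)-\psi(2)>0.
$$
Here we will use the weights $\theta_i$ in Proposition \ref{Weighted}. Put
$$
Q(k,\theta)=L(k,\theta)+\Xi\big(\tfrac32(1-\theta)\big).
$$
Since $\log(1-\bar\theta)\le\log\frac23+\frac32(1-\bar\theta)-1$, inequality \eqref{tilted} gives $\Lambda\le\sum\mu_i(G(k_i)+Q(k_i,\theta_i))$. Averaging with \eqref{basic}, we obtain
\begin{equation}\label{mixed}
\Lambda\le\sum\mu_i\big(G(k_i)+\lambda Q(k_i,\theta_i)\big)\qquad(0\le\lambda\le1).
\end{equation}
Notice that $Q(0,\frac13)=Q(1,\frac13)=0$. We take
$$
\lambda=\frac\kappa{\kappa_0},\qquad\kappa_0=\log3-\psi(3)=0.17582\ldots,
$$
which makes $k=1$ a critical point of $G+\lambda Q(\cdot,\frac13)$. Evaluating $G_s(1)$ shows that $2.23<s_0<2.24$. Hence $\lambda<1$ for $s\le s_0$, and $\lambda>0.92$ for $s=s_0$.

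\begin{lemma}\label{Certificate}
Assume that $k_*<1$ and $s\le s_0$. For every $k\in(0,\infty)$ with $k\ne1$ there is $\theta\in[0,1)$ such that
\begin{equation}\label{goal}
G(k)+\lambda Q(k,\theta)<G(1).
\end{equation}
\end{lemma}

\begin{proof}
We begin with some properties of $L$. We have $\psi'(x)=\int_0^\infty e^{-xt}u(t)dt$, where $u(t)=t/(1-e^{-t})$ is convex. Integrating by parts twice, we see that
$$
\zeta(x):=x^2\psi'(x)-x=\frac12+\int_0^\infty e^{-xt}u''(t)dt
$$
is positive and decreasing. Since $k^2\partial_k^2L(k,\theta)=\zeta(P-k)-\zeta(P)$, the function $Q(\cdot,\theta)$ is convex. The derivative of $d(P)=\log P-\psi(P)$ with respect to $1/P$ is $\zeta(P)$. So $d$ is a convex function of $1/P$, it vanishes in the limit $P\to\infty$, and therefore
\begin{equation}\label{dbounds}
d(P)\le\frac{3\kappa_0}P\quad(P\ge3),\qquad d(P)\ge\kappa_0+\zeta(3)\Big(\frac1P-\frac13\Big)\quad(P>0),
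\end{equation}
where $\zeta(3)=0.55440\ldots$ Finally, Taylor's formula for $\log\Gamma$ gives
\begin{equation}\label{Taylor}
L(1+y,\theta)\le y\,d(P)+\frac{y^2}2\psi'\big(\min\{P,P-y\}\big).
\end{equation}

\emph{Step 1: $k>1$.} We claim that
\begin{equation}\label{Gright}
G(1+y)<G(1)-\lambda(\kappa_0y-0.026y^2)\qquad(0<y\le0.6).
\end{equation}
It is enough to show that $G''<0.052\lambda$ on $[1,1.6]$. By \eqref{derivatives} and \eqref{Dbounds}, $G_{1.55}''(1.6)<0.034-0.035<0$. So $G''<0$ on $[1,1.6]$ if $s\le1.55$. If $s>1.55$, then on this interval
$$
G''<\frac12\int_{1.55}^s\frac{du}{(1+u)^2}\le\frac1{5.1}\log\frac{1+s}{2.55}\le\frac{\kappa-0.045}{2.55}\le\lambda\,\frac{\kappa_0-0.045}{2.55}<0.052\lambda.
$$
This proves \eqref{Gright}.

For $k=1+y$ with $0<y\le0.6$ take $\theta=\frac{1-y}3$. Then $P=3\frac{1+y}{1-y}$ and $P-y-\frac12\ge\frac52\cdot\frac{1+y}{1-y}$. By \eqref{Taylor}, \eqref{dbounds}, \eqref{digamma} and $\Xi(1+\frac y2)\le\frac{y^2}8$,
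$$
Q(k,\theta)\le\kappa_0y+y^2\Big(\frac{-2\kappa_0+\frac15(1-y)}{1+y}+\frac18\Big)\le\kappa_0y-0.026y^2,
$$
and \eqref{goal} follows. For $k>1.6$ take $\theta=0$. Then $G(k)<G(1.6)$ and $Q(k,0)=\Xi(\frac32)<0.095<0.6\kappa_0-0.026\cdot0.6^2$, so \eqref{goal} follows again from \eqref{Gright}.

\emph{Step 2: $0.4\le k<1$.} For $s\le2.24$ we have $G''(1)=\frac{\pi^2}6-\frac32-\frac1{2(1+s)}<0$, so $G$ is strictly concave on $[0,1]$. Thus, for any $k<1$, \eqref{goal} follows from
\begin{equation}\label{Qleft}
Q(k,\theta)\le-\kappa_0(1-k).
\end{equation}
For $k=1-x$ with $0<x\le0.2$, choose $\theta$ so that $P=3-5x$. Then $\frac32(1-\theta)=1-\frac xP$. We have $P\psi'(P)\le2\psi'(2)<1.29$, and $\Xi(1-u)\le0.54u^2$ for $0\le u\le0.1$. Hence \eqref{Taylor} and \eqref{dbounds} give
$$
Q(k,\theta)\le-\kappa_0x+\frac{x^2}P\big(-0.924+0.645+0.27\big)\le-\kappa_0x.
$$
For $k=0.8$ this choice is $\theta=0.4$. Besides,
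$$
Q(0.4,0.4)=\log\Gamma(1.6)+\Xi(0.9)<-0.1125+0.0054<-0.6\kappa_0.
$$
By convexity, \eqref{Qleft} holds on $[0.4,0.8]$ with $\theta=0.4$.

\emph{Step 3: $k<0.4$.} Here $\theta$ will not depend on $s$. If \eqref{Qleft} holds we are done. Otherwise
$$
\frac\partial{\partial s}\big(G_s(k)-G_s(1)+\lambda Q\big)=\frac12\log\frac{1+s}{k+s}+\frac Q{2\kappa_0(1+s)}\ge\frac{1-k+Q/\kappa_0}{2(1+s)}>0.
$$
So we may assume that $s=s_0$. Then $\lambda>0.92$ and $G\le G_{2.23}$.

For $0.1\le k<0.4$ take $\theta=0.4$. We have
$$
Q(0.1,0.4)=\log\frac{\Gamma(1.15)}{4^{0.1}\,\Gamma(1.25)}+\Xi(0.9)<-0.1096+0.0054.
$$
By convexity $Q(k,0.4)<-0.104$, and so $\lambda Q(k,0.4)<-0.095$. On the other hand, $G_{2.23}$ is concave on $[0,1]$, with $G_{2.23}(\frac14)<0.0931$ and $0<G_{2.23}'(\frac14)<0.012$. Thus $G(k)<0.095$. As $G(1)=0$, we get \eqref{goal}.

For $k<0.1$ take $\theta=\frac13$. By the convexity of $\log\Gamma$ and of $x\log x$,
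\begin{align*}
Q(k,\tfrac13)/k&\le\log(3k)-\psi(1+2k)<0,\\
G(k)/k&\le10\log\Gamma(1.1)-\tfrac12\log k+\tfrac12(1-\log2.23)\le-\tfrac12\log k-0.399.
\end{align*}
Hence $(G(k)+\lambda Q(k,\frac13))/k\le0.42\log k-0.92\,\psi(1+2k)+0.612$. The right-hand side increases on $(0,0.1]$, because $4.2>1.84\,\psi'(1)$. Since $\psi(1.2)>-0.29$, its value at $0.1$ is less than $-0.08$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{Extremals} gives the value of $\irat_s(g_k)$. By Propositions \ref{FirstRange} and \ref{SecondRange} we may assume that $k_*<1$.

Let first $s\le s_0$, so that $G(1)\ge0$ is the maximum of $G$ on the integers. In \eqref{mixed} we take $\theta_i=\frac13$ if $k_i\in\{0,1\}$, and otherwise we choose $\theta_i$ by Lemma \ref{Certificate}. This gives $\Lambda\le G(1)$. In case of equality, every finite $k_i$ belongs to $\{0,1\}$ and satisfies $G(k_i)=G(1)$. Then \eqref{basic} is an equality too, so the finite $k_i$ all coincide, and Lemma \ref{Extremals} applies.

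Let now $s>s_0$. Then $F_s(k)<F_{s_0}(k)\le1=F_s(0)$ for every integer $k\ge1$. Since $w_s\le w_{s_0}$, every even log-concave $f$ satisfies
$$
\int f\le2^n\,\frac{\int J_{s_0}(f)}{\int w_{s_0}}\le2^n\,\frac{\int J_s(f)}{\int w_s},
$$
which is the required inequality. In case of equality $f$ is a maximizer for $s_0$, so $f/\Vert f\Vert_\infty=g_k\circ T$ with $k\in\{0,1\}$. As $F_s(1)<1$, necessarily $k=0$.
\end{proof}

\begin{rmk}
John functions can be defined with other log-concave functions in the role of $w_s$ \cite{IN2}, but Theorem \ref{Main} does not extend to all the radial ones. Let $n=2$, $R=\frac75$ and $w(x)=\min\{1,e^{2-2|x|}\}\chi_{RB_2^2}(x)$. Consider the three functions whose level sets at height $e^{-t}$ are the centered rectangles with half-sides $(R,R)$ for $t\ge0$, $(1+t,R)$ for $t\ge-1$, and $(1+\frac t2,1+\frac t2)$ for $t\ge-2$. They are multiples of linear images of $g_0,g_1,g_2$, they lie above $w$, and their integrals $4R^2$, $4Re$, $2e^2$ are at most $4Re$.

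For small $\varepsilon>0$, let $f$ be given in the same way by the half-sides $1+(1-\varepsilon)t$ and $R(1+\varepsilon(t-\frac45))$. If $e^{-h}w(T^{-1}(\cdot-x_0))\le f$, the levels $h$ and $h+\frac45$ show that the rows of $T$ have norms at most $1+(1-\varepsilon)h$ and $1+\varepsilon h$. So $|\det T|\le e^h$, and the John function of $f$ has integral at most $\int w$. However, $\int f=4Re\,(1+\frac\varepsilon5+O(\varepsilon^2))$. Thus $f$ has a larger integral ratio than every $g_k$.
\end{rmk}

\begin{thebibliography}{AGJV}

\bibitem[AGJV]{AGJV} D. Alonso-Guti\'errez, B. Gonz\'alez Merino, C. H. Jim\'enez, R. Villa, \emph{John's ellipsoid and the integral ratio of a log-concave function}, J. Geom. Anal. 28 (2018), 1182--1201; arXiv:1511.01266.

\bibitem[B1]{B1} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric aspects of functional analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 251--260.

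\bibitem[B2]{B2} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) 44 (1991), 351--359.

\bibitem[Ba]{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem[BH]{BH} K. J. B\"or\"oczky, D. Hug, \emph{Isotropic measures and stronger forms of the reverse isoperimetric inequality}, Trans. Amer. Math. Soc. 369 (2017), 6987--7019.

\bibitem[F]{F} O. Friedland, \emph{Variational sparsification, functional Helly theorems, and distance to the cube}, arXiv:2610.36917.

\bibitem[I]{I} G. Ivanov, \emph{The John inclusion for log-concave functions}, arXiv:2412.18444.

\bibitem[IN]{IN} G. Ivanov, M. Nasz\'odi, \emph{Functional John ellipsoids}, J. Funct. Anal. 282 (2022), 109441; arXiv:2006.09934.

\bibitem[IN2]{IN2} G. Ivanov, M. Nasz\'odi, \emph{Functional John and L\"owner conditions for pairs of log-concave functions}, Int. Math. Res. Not. (2023); arXiv:2212.11781.

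\bibitem[J]{J} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and essays presented to R. Courant, Interscience, 1948, 187--204.

\end{thebibliography}

\end{document}
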